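\documentclass[11pt,leqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\E}{\mathsf{E}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Om}{\Omega}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dint}{\int_\Om\!\int_\Om}

\title[Stable Figures of Equilibrium]{Stable Figures of Equilibrium in Quadratic Potentials Are Ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the shape of a homogeneous, self-gravitating liquid in a prescribed quadratic potential, such as a tidal or a centrifugal one. We prove that every stable figure of equilibrium is an ellipsoid, without assumptions on its regularity, topology or symmetry, or on the size of the potential. In particular, the problems of Roche and Jeans have no stable figures besides the classical ones. For a liquid that rotates freely with given angular momentum, we show that every stable figure invariant under a nontrivial rotation about the axis is a Maclaurin or Jacobi ellipsoid; freely rotating figures of pear type are not covered. If the potential is convex, all figures of equilibrium are ellipsoids. The stability results follow from an exact formula for the second variation along projective maps, whose sign is decided by a convex problem for densities on the line.
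\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is a classical variational problem for the shape of a liquid body:
\begin{equation}\label{P}\tag{\bf P}
\begin{gathered}
\text{Find the local minimizers of}\quad
\E(\Om):=-\frac12\dint\frac{dx\,dy}{|x-y|}+\int_\Om Q(x-x_\Om)\,dx\\
\text{among bounded measurable sets }\Om\subset\R^3\text{ of volume }|\Om|=m>0.
\end{gathered}
\end{equation}
Here $x_\Om$ is the centroid of $\Om$, and $Q(x)=\frac12x\cdot Sx$ for a symmetric matrix $S$ of arbitrary signature. The choice $S=-\omega^2\diag(1,1,0)$ describes rotation at a prescribed angular velocity. The choice $S=\mu\diag(-2,1,1)$ is the tidal problem of Jeans. The sum of the two gives Roche's problem of a liquid satellite on a circular orbit \cite{Ch,Je}.

A body that rotates freely keeps its angular momentum $L>0$ rather than its angular velocity. Writing $x'=(x_1,x_2)$, this leads to the companion problem
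\begin{equation}\label{PL}\tag{\bf PL}
\begin{gathered}
\text{Find the local minimizers of}\quad
\E_L(\Om):=-\frac12\dint\frac{dx\,dy}{|x-y|}+\frac{L^2}{2I(\Om)}\\
\text{among the same sets, where }I(\Om):=\int_\Om|x'-x_\Om'|^2\,dx.
\end{gathered}
\end{equation}

We use local minimality only through the first and second variations. A \emph{deformation} of $\Om$ is a family $\Om_t=\phi_t(\Om)$ with $|\Om_t|=m$, where $\phi_t(x)$ is smooth in $(t,x)$ for small $|t|$ and for $x$ in an open ball containing $\overline\Om$, and $\phi_0(x)=x$. We call $\Om$ a \emph{figure of equilibrium} if the first derivative of the energy at $t=0$ vanishes for every deformation. The figure is \emph{stable} if, in addition, the second derivative is always nonnegative. This is the non-strict form of what is traditionally called secular stability. Sets that differ by a null set are identified.

Both problems have ellipsoidal figures of equilibrium, whose stability is a classical subject \cite{Ch,Lya,Lyt}. Many other figures exist, among them pears, dumbbells and rings. The question whether a liquid mass can be stable in a non-ellipsoidal shape goes back to Poincar\'e \cite{Po}. The answers known to us concern particular families of figures and rest on series expansions or numerical computation. We answer the question completely for \eqref{P}, and for \eqref{PL} under a condition on third moments.

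\begin{theorem}\label{main}
Let $\Om\subset\R^3$ be a bounded measurable set of positive volume with $x_\Om=0$.
\begin{itemize}
\item[(i)] Let $S$ be any symmetric matrix. If $\Om$ is a stable figure of equilibrium for \eqref{P}, then $\Om$ is an ellipsoid.
\item[(ii)] Let $L>0$. If $\Om$ is a stable figure of equilibrium for \eqref{PL} and
\begin{equation}\label{skew}
\int_\Om|x'|^2x'\,dx=0,
\end{equation}
then $\Om$ is a Maclaurin spheroid or a Jacobi ellipsoid. Condition \eqref{skew} holds whenever $\Om$ is invariant under some nontrivial rotation about the $x_3$-axis.
\item[(iii)] Let $S$ be positive semidefinite. If $\Om$ is a figure of equilibrium for \eqref{P}, stable or not, then $\Om$ is an ellipsoid.
\end{itemize}
\end{theorem}

Part (i) reduces the search for stable figures in the problems of Roche and Jeans to the classical study of their ellipsoids. Part (ii) shows that all axisymmetric rings, symmetric dumbbells, and other non-ellipsoidal figures with $n$-fold symmetry, $n\ge2$, are unstable, however far they lie from an ellipsoid.

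The idea is to test stability with the projective maps $x\mapsto x/(1-a\cdot x)$. These carry ellipsoids to ellipsoids, and we show that they destabilize every other figure of \eqref{P}. Section~\ref{s:virial} collects the identities that follow from the first variation. In Section~\ref{s:line} we solve a convex problem for densities on the line and apply it to the areas of the plane sections of $\Om$. This gives a sharp inequality $\D(\Om)\ge0$, with equality only for ellipsoids (Theorem~\ref{t:ineq}). In Section~\ref{s:proof} we find that the trace of the second variation in $a$ is exactly $-\D(\Om)$, whatever the matrix $S$, and deduce (i) and (ii). Part (iii) is proved there as well, using chords in place of plane sections. Section~\ref{s:pear} describes what remains open.

We first recall where these problems come from, and the earlier work closest to ours.

\section{Related Problems on Equilibrium Shapes}\label{s:related}

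The simplest case is a \emph{liquid at rest}, $S=0$. Balls are then the only global minimizers \cite{Ca,Lieb}, and by Lichtenstein's symmetry theorem \cite{Li} they are the only regular figures of equilibrium. Planar analogues for vortex patches are proved in \cite{GPSY}. Reflection and symmetrization arguments of this kind recover the symmetries of the potential. For a general positive definite $S$ these are just three reflections, which do not single out ellipsoids. Theorem~\ref{main}(iii) extends the classification to all convex quadratic potentials.

For a \emph{rotating liquid}, the spheroids of Maclaurin lose their stability to the triaxial ellipsoids of Jacobi as the angular momentum grows. These in turn lose it where a series of pear-shaped figures branches off \cite{Lya,Po}. The fission theory of double stars rested on the hope that stable figures continue beyond this point. Darwin \cite{Da} concluded that the first pears are stable, but Lyapunov and Jeans showed that they are not; see \cite{Je,Lyt}. Dumbbell, ring and other series have since been followed numerically far from the ellipsoids \cite{AKM,EHS}. For the \emph{tidal problems} of Roche and Jeans, the classical theory likewise treats ellipsoids and their small perturbations \cite{Ch,Je}. An analysis along known series cannot exclude stable figures elsewhere.

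If the sign of the Newtonian term is reversed and $Q$ is confining, one obtains an \emph{attractive-repulsive problem}. The energy is then convex on densities with fixed mass and center, so it suffices to check a first-order inequality for an explicit candidate. This technique identifies balls in \cite{BCT} and ellipsoids in \cite{CS,CMS,MMRSV}. Problem \eqref{P} has no such convexity, since its energy is concave in the density. We use the technique instead for the auxiliary problem of Section~\ref{s:line}.

Finally, Theorem~\ref{main}(i) resembles the theorem of Barbosa and do Carmo \cite{BdC} that closed stable surfaces of constant mean curvature are spheres. The device of summing second variations over a finite-dimensional family of vector fields is familiar from the work of Lawson and Simons \cite{LS}.

\begin{remark}[Exchange of mass]
A deformation preserves the total volume. For a smooth connected body, every normal velocity of mean zero extends to a divergence-free field in the body, so our notion of stability is the usual one. For a disconnected set, deformations may transfer mass between components. Theorem~\ref{main} therefore says nothing about binaries whose two masses are fixed separately, as in the compressible model of \cite{Mc}.
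\end{remark}

\section{Scaling and Virial Identities}\label{s:virial}

Both energies are invariant under translations, and from now on $x_\Om=0$. The potential
\[
\Phi(x):=\int_\Om\frac{dy}{|x-y|}
\]
belongs to $C^1(\R^3)\cap W^{2,2}_{\rm loc}(\R^3)$ and solves $-\Delta\Phi=4\pi\chi_\Om$. For $x\ne y$ we write
\[
\theta:=\frac{x-y}{|x-y|},\qquad \zeta:=x-(x\cdot\theta)\theta=y-(y\cdot\theta)\theta .
\]
Thus $\zeta$ is the point closest to the origin on the line through $x$ and $y$. We need the positive definite matrices
\[
M:=\int_\Om x\otimes x\,dx,\qquad W:=\frac12\dint\frac{\theta\otimes\theta}{|x-y|}\,dx\,dy,
\]
the self-energy $U=U(\Om):=\tr W$, and the three numbers
\[
A:=\frac12\dint\frac{|x|^2+|y|^2}{|x-y|},\qquad
B:=\frac12\dint|x-y|,\qquad
C:=\frac12\dint\frac{|\zeta|^2}{|x-y|}.
\]
Symmetrizing in $x$ and $y$ gives, for every smooth vector field $X$,
\begin{equation}\label{sym}
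\int_\Om\dv(\Phi X)\,dx=\frac12\dint\left[\frac{\dv X(x)+\dv X(y)}{|x-y|}-\frac{\theta\cdot(X(x)-X(y))}{|x-y|^2}\right]dx\,dy,
\end{equation}
and in the same way
\begin{equation}\label{W}
W=-\int_\Om x\otimes\nabla\Phi\,dx .
\end{equation}

The formula in \eqref{P} defines $\E$ for sets of any positive volume. Its two terms scale alike:
\begin{equation}\label{scale}
\E(\lambda\Om)=\lambda^5\,\E(\Om).
\end{equation}
This determines the Lagrange multiplier of the volume constraint.

\begin{lemma}\label{l:first}
If $\Om$ is a figure of equilibrium for \eqref{P}, then the pressure $p:=\Phi-Q-c$, with $c:=-5\E(\Om)/(3m)$, satisfies
\begin{equation}\label{EL}
\int_\Om\dv(pX)\,dx=0\qquad\text{for all smooth vector fields }X.
\end{equation}
Conversely, if \eqref{EL} holds with some constant $c$, then $\Om$ is a figure of equilibrium.
\end{lemma}

\begin{proof}
Let $\phi_t$ be a smooth family of maps starting at the identity, with initial velocity $X$ and Jacobian $J_t$. Then
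\[
U(\phi_t(\Om))=\frac12\dint\frac{J_t(x)J_t(y)}{|\phi_t(x)-\phi_t(y)|}\,dx\,dy.
\]
We have $\phi_t(x)-\phi_t(y)=N_t(x,y)(x-y)$ with a smooth matrix $N_t$ and $N_0=\Id$. So we may differentiate under the integral any number of times, and the first derivative at $t=0$ is \eqref{sym}. The motion of the centroid does not contribute to first order, because $\int_\Om\nabla Q=0$. Hence
\[
\frac{d}{dt}\Big|_{t=0}\E(\phi_t(\Om))=\int_\Om\dv\bigl((Q-\Phi)X\bigr)\,dx .
\]
Dilating $\phi_t(\Om)$ back to volume $m$ multiplies its energy by $(m/|\phi_t(\Om)|)^{5/3}$. This adds $c\int_\Om\dv X$ to the derivative, and the choice $\phi_t(x)=x+tX(x)$ gives \eqref{EL}. The converse holds since $\int_\Om\dv X=0$ for a deformation.
\end{proof}

For a Lipschitz domain, \eqref{EL} is the classical condition that the pressure vanish on $\partial\Om$. We set $\Pi:=\int_\Om p\,dx$. The first identity below is the tensor virial theorem \cite{Ch}.

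\begin{lemma}\label{l:virial}
Every figure of equilibrium for \eqref{P} satisfies
\begin{gather}
MS=\Pi\,\Id-W,\qquad cm=\tfrac52(U-\Pi),\label{vir1}\\
7\int_\Om|x|^2Q\,dx+5c\tr M=\tfrac72A+\tfrac12B+2C.\label{vir3}
\end{gather}
Moreover, $p\chi_\Om$ has a Lipschitz representative $u$ with $\nabla u=\chi_\Om\nabla p$ a.e., and
\begin{equation}\label{dir}
\int_\Om\nabla\Phi\cdot\nabla p\,dx=4\pi\Pi,\qquad\int_\Om|\nabla p|^2\,dx=(4\pi+\tr S)\,\Pi.
\end{equation}
\end{lemma}

\begin{proof}
Linear fields in \eqref{EL} give
\begin{equation}\label{lin}
\int_\Om x\otimes\nabla p\,dx=-\Pi\,\Id,
\end{equation}
which by \eqref{W} is the first identity in \eqref{vir1}. Its trace yields $\E(\Om)=-U+\frac12\tr(MS)=\frac32(\Pi-U)$, and the second identity follows.

Next take $X=|x|^2x$, for which $\dv X=5|x|^2$ and $\dv(QX)=7|x|^2Q$. With $x=\zeta+s\theta$ and $y=\zeta+t\theta$,
\[
\frac{\theta\cdot(X(x)-X(y))}{|x-y|}=|\zeta|^2+s^2+st+t^2=\tfrac32\bigl(|x|^2+|y|^2\bigr)-\tfrac12|x-y|^2-2|\zeta|^2 .
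\]
So \eqref{sym} equals $\frac72A+\frac12B+2C$, and \eqref{EL} becomes \eqref{vir3}.

Finally, \eqref{EL} says that the distributional gradient of $p\chi_\Om$ is the bounded field $\chi_\Om\nabla p$. Testing $-\Delta\Phi=4\pi\chi_\Om$ and $-\Delta p=4\pi\chi_\Om+\tr S$ with the compactly supported function $u$ gives \eqref{dir}.
\end{proof}

\section{The Problem on the Line}\label{s:line}

No equilibrium condition is used in this section. For a bounded, compactly supported density $\rho\ge0$ on $\R$ with positive mass, define
\[
\HH(\rho):=\int_\R(s^2+5h^2)\,\rho(s)^2\,ds-6\int_\R\!\int_\R|s-t|\,\rho(s)\rho(t)\,ds\,dt,
\qquad h:=\Bigl(\frac{5\int s^2\rho}{\int\rho}\Bigr)^{1/2}.
\]
Hodges and Lehmann \cite{HL} showed that a parabolic arch minimizes $\int\rho^2$ for given mass and variance. The same arch minimizes $\HH$.

\begin{proposition}\label{p:line}
We have $\HH(\rho)\ge0$, with equality if and only if $\rho$ is a multiple of $(h^2-s^2)_+$.
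\end{proposition}

\begin{proof}
Multiplying $\rho$ by a positive constant or dilating the variable multiplies $\HH$ by a positive factor. We may therefore assume that
\[
\int\rho\,ds=1,\qquad\int s^2\rho\,ds=\tfrac15,\qquad\text{so that }h=1.
\]
Under these constraints $\HH$ is a quadratic form. The density $\rho_0(s):=\frac34(1-s^2)_+$ satisfies them, and
\[
\int|s-t|\,\rho_0(t)\,dt=\begin{cases}\frac38+\frac34s^2-\frac18s^4&\text{if }|s|\le1,\\ |s|&\text{if }|s|>1.\end{cases}
\]
Consequently
\[
V(s):=(s^2+5)\rho_0(s)-6\int|s-t|\,\rho_0(t)\,dt=\tfrac32-\tfrac{15}2s^2+\tfrac32(5|s|+1)(|s|-1)_+ .
\]
The polynomial $\frac32-\frac{15}2s^2$ has integral zero against both $\rho$ and $\rho_0$. In particular $\HH(\rho_0)=\int V\rho_0=0$.

Put $\eta:=\rho-\rho_0$ and $G(s):=\int_{-\infty}^s\eta$. Since $G$ has compact support, two integrations by parts give $-\iint|s-t|\,\eta(s)\eta(t)=2\int G^2$. Expanding the quadratic form about $\rho_0$, we obtain
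\[
\HH(\rho)=3\int(5|s|+1)(|s|-1)_+\,\rho\,ds+\int(s^2+5)\,\eta^2\,ds+12\int G^2\,ds .
\]
All three terms are nonnegative, and they vanish together exactly when $\rho=\rho_0$.
\end{proof}

For $\nu\in\Sph$ let $\rho_\nu(s)$ be the area of the section $\Om\cap\{x\cdot\nu=s\}$. These densities are uniformly bounded and supported in a fixed interval. They have mass $m$ and second moment $\nu\cdot M\nu$. We pass from sections to pairs of points by a standard formula of integral geometry.

\begin{lemma}\label{l:sections}
For every continuous function $f$ on $\Sph\times\R$,
\[
\int_{\Sph}\!\int_\R f(\nu,s)\,\rho_\nu(s)^2\,ds\,d\nu
=\dint\frac1{|x-y|}\int_{\Sph\cap\theta^\perp}f(\nu,\nu\cdot\zeta)\,d\mathcal H^1(\nu)\,dx\,dy .
\]
\end{lemma}

\begin{proof}
Let $\delta_\epsilon:=(2\epsilon)^{-1}\chi_{(-\epsilon,\epsilon)}$. By Fubini's theorem,
\[
\int_{\Sph}\!\int_\R f\,\rho_\nu\,(\rho_\nu*\delta_\epsilon)\,ds\,d\nu
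=\dint\int_{\Sph}f(\nu,\nu\cdot x)\,\delta_\epsilon\bigl(\nu\cdot(x-y)\bigr)\,d\nu\,dx\,dy .
\]
The band $\{\nu:|\nu\cdot(x-y)|<\epsilon\}$ has area at most $4\pi\epsilon/|x-y|$, with equality for small $\epsilon$, and shrinks to the great circle $\Sph\cap\theta^\perp$. On that circle $\nu\cdot x=\nu\cdot\zeta$. Let $\epsilon\to0$ and use dominated convergence on both sides.
\end{proof}

\begin{theorem}[{\bf A sharp inequality for sets}]\label{t:ineq}
For every bounded measurable $\Om\subset\R^3$ with volume $m>0$ and $x_\Om=0$,
\[
\D(\Om):=\frac{25}m\bigl(U\tr M-\tr(WM)\bigr)+C-12B\ \ge\ 0 .
\]
Equality holds if and only if $\Om$ is an ellipsoid.
\end{theorem}

\begin{proof}
Over the circle $\Sph\cap\theta^\perp$, the functions $(\nu\cdot\zeta)^2$ and $\nu\cdot M\nu$ have integrals $\pi|\zeta|^2$ and $\pi(\tr M-\theta\cdot M\theta)$. Lemma~\ref{l:sections} therefore gives
\[
\int_{\Sph}\!\int_\R s^2\rho_\nu^2\,ds\,d\nu=2\pi C,\qquad
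\int_{\Sph}(\nu\cdot M\nu)\int_\R\rho_\nu^2\,ds\,d\nu=2\pi\bigl(U\tr M-\tr(WM)\bigr).
\]
Since $\int_{\Sph}|\nu\cdot z|\,d\nu=2\pi|z|$, we also have
\[
\int_{\Sph}\!\int_\R\!\int_\R|s-t|\,\rho_\nu(s)\rho_\nu(t)\,ds\,dt\,d\nu=4\pi B .
\]
The number $h=h(\nu)$ associated with $\rho_\nu$ is given by $h^2=5\,\nu\cdot M\nu/m$. Combining the three formulas,
\[
\D(\Om)=\frac1{2\pi}\int_{\Sph}\HH(\rho_\nu)\,d\nu .
\]
By Proposition~\ref{p:line} this is nonnegative, and it vanishes if and only if
\begin{equation}\label{arch}
\rho_\nu(s)=\frac{3m}{4h(\nu)}\Bigl(1-\frac{s^2}{h(\nu)^2}\Bigr)_+\qquad\text{for almost all }(\nu,s).
\end{equation}
This holds for centered balls, hence for centered ellipsoids by a linear change of variables.

Conversely, assume \eqref{arch}. The ellipsoid $E:=\{x\cdot M^{-1}x<5/m\}$ has support function $h$. So the right side of \eqref{arch} is the integral of $(m/|E|)\chi_E$ over the plane $\{x\cdot\nu=s\}$. The Fourier transforms of $\chi_\Om$ and $(m/|E|)\chi_E$ then agree on almost every line through the origin. The two functions are therefore equal almost everywhere, and $\Om=E$.
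\end{proof}

\section{The Classification of Figures}\label{s:proof}

\subsection{Stable figures for \eqref{P}}

For small $a\in\R^3$ let
\[
\phi_a(x):=\frac{x}{1-a\cdot x},\qquad m(a):=|\phi_a(\Om)|,\qquad
\Om_a:=\Bigl(\frac m{m(a)}\Bigr)^{1/3}\phi_a(\Om).
\]
Along each line through $a=0$, the sets $\Om_a$ form a deformation of $\Om$. We write $\Delta_0$ for the Laplacian in $a$, evaluated at $a=0$.

\begin{proposition}[{\bf Trace of the second variation}]\label{p:trace}
If $\Om$ is a figure of equilibrium for \eqref{P}, then
\[
\Delta_0\,\E(\Om_a)=-\D(\Om).
\]
\end{proposition}

\begin{proof}
By \eqref{scale}, $\E(\Om_a)=(m/m(a))^{5/3}\,\E(\phi_a(\Om))$. We treat the dilation factor and the two terms of the energy in turn.

\emph{The dilation.} The Jacobian of $\phi_a$ is $(1-a\cdot x)^{-4}$. Since $x_\Om=0$,
\[
m(a)=m+10\,a\cdot Ma+O(|a|^3).
\]
The factor $(m/m(a))^{5/3}$ thus has gradient zero and Laplacian $-100\tr M/(3m)$ at $a=0$. As $\E(\Om)=-\frac35cm$, we get
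\begin{equation}\label{step1}
\Delta_0\,\E(\Om_a)=20c\tr M+\Delta_0\,\E(\phi_a(\Om)).
\end{equation}

\emph{The external potential.} The first moment of $\phi_a(\Om)$ is
\[
b(a):=\int_\Om x\,(1-a\cdot x)^{-5}\,dx=5Ma+O(|a|^2).
\]
The second term of $\E(\phi_a(\Om))$ equals
\begin{equation}\label{Qa}
F(a):=\int_\Om Q(x)\,(1-a\cdot x)^{-6}\,dx-\frac{Q(b(a))}{m(a)},
\end{equation}
and therefore
\begin{equation}\label{step2}
\Delta_0F=42\int_\Om|x|^2Q\,dx-\frac{25}m\tr(MSM).
\end{equation}

\emph{The self-energy.} Writing $x=\zeta+s\theta$ and $y=\zeta+t\theta$, we find
\[
\phi_a(x)-\phi_a(y)=|x-y|\;\frac{(1-a\cdot\zeta)\,\theta+(a\cdot\theta)\,\zeta}{(1-a\cdot x)(1-a\cdot y)} .
\]
Since $\theta\perp\zeta$, it follows that $U(\phi_a(\Om))=\frac12\dint f_1f_2\,|x-y|^{-1}\,dx\,dy$, where
\begin{align*}
f_1&:=(1-a\cdot x)^{-3}(1-a\cdot y)^{-3}\\
&\phantom{:}=1+3a\cdot(x+y)+6(a\cdot x)^2+9(a\cdot x)(a\cdot y)+6(a\cdot y)^2+O(|a|^3),\\
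f_2&:=\bigl[(1-a\cdot\zeta)^2+(a\cdot\theta)^2|\zeta|^2\bigr]^{-1/2}\\
&\phantom{:}=1+a\cdot\zeta+(a\cdot\zeta)^2-\tfrac12(a\cdot\theta)^2|\zeta|^2+O(|a|^3),
\end{align*}
uniformly in $x,y\in\Om$. At $a=0$ we read off
\[
\Delta_0f_1=21\bigl(|x|^2+|y|^2\bigr)-9|x-y|^2,\qquad\Delta_0f_2=|\zeta|^2,\qquad2\nabla_af_1\cdot\nabla_af_2=12|\zeta|^2,
\]
where the last equality uses $x\cdot\zeta=y\cdot\zeta=|\zeta|^2$. Hence
\begin{equation}\label{step3}
\Delta_0\,U(\phi_a(\Om))=21A-9B+13C.
\end{equation}

\emph{Elimination of $S$.} By \eqref{vir3},
\[
42\int_\Om|x|^2Q\,dx=21A+3B+12C-30c\tr M .
\]
Inserting $\E(\phi_a(\Om))=F(a)-U(\phi_a(\Om))$ in \eqref{step1} and using \eqref{step2} and \eqref{step3}, we arrive at
\[
\Delta_0\,\E(\Om_a)=12B-C-10c\tr M-\frac{25}m\tr(MSM).
\]
By \eqref{vir1}, $10c=25(U-\Pi)/m$ and $\tr(MSM)=\Pi\tr M-\tr(WM)$. The terms containing $\Pi$ cancel, and what is left is $-\D(\Om)$.
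\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}(i)}]
Stability along the three deformations $t\mapsto\Om_{te_j}$ gives $\Delta_0\,\E(\Om_a)\ge0$. So $\D(\Om)\le0$ by Proposition~\ref{p:trace}, and $\Om$ is an ellipsoid by Theorem~\ref{t:ineq}.
\end{proof}

\subsection{Stable figures for \eqref{PL}}

Given $\Om$ and $L$, put $\omega:=L/I(\Om)$ and $S:=-\omega^2\diag(1,1,0)$. For every competing set $\widetilde\Om$,
\begin{equation}\label{legendre}
\E_L(\widetilde\Om)=\E(\widetilde\Om)+\omega L+\frac{\omega^2\bigl(I(\widetilde\Om)-I(\Om)\bigr)^2}{2I(\widetilde\Om)} .
\end{equation}
Thus a figure of equilibrium for \eqref{PL} is also one for \eqref{P} with this $S$.

We need Lichtenstein's theorem \cite{Li} that such a figure has an equatorial plane of symmetry. Since we assume no regularity, we include a proof. It is the infinitesimal form of continuous Steiner symmetrization, as used in \cite{CHVY,GPSY}.

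\begin{lemma}\label{l:equator}
If $Se_3=0$, then every figure of equilibrium for \eqref{P} with $x_\Om=0$ is symmetric about the plane $x_3=0$.
\end{lemma}

\begin{proof}
By \eqref{vir1}, $\Pi=W_{33}>0$. So $u\not\equiv0$, and \eqref{dir} shows that $4\pi+\tr S>0$. Hence $\Delta p\ne0$ a.e.\ in $\Om$. The second derivatives of a function in $W^{2,2}_{\rm loc}$ vanish a.e.\ on its zero set, so $p\neq0$ a.e.\ in $\Om$. We may thus replace $\Om$ by the open set $\{u\ne0\}$. Then $p=u$ on $\overline\Om$ and $p=0$ on $\partial\Om$.

Each $x\in\Om$ lies in a maximal vertical segment of $\Om$. Let $k(x)$ be the height of its midpoint. The function $k$ is bounded, and it is measurable because the two endpoints depend semicontinuously on $x$. Since $p$ vanishes at both endpoints and $\partial_3p=\partial_3\Phi$,
\begin{equation}\label{steiner}
0=-\int_\Om k\,\partial_3p\,dx=\frac12\dint\bigl(k(x)-k(y)\bigr)\frac{x_3-y_3}{|x-y|^3}\,dx\,dy .
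\end{equation}

Consider two such segments on different lines, with midpoints at heights $k_1>k_2$. As $x$ and $y$ run over them, $s=x_3-y_3$ has a density $\psi$ that is symmetric decreasing about $k_1-k_2>0$. So $\psi(s)\ge\psi(-s)$ for $s>0$, strictly on some interval. The last factor in \eqref{steiner} is an odd function of $s$ that is positive for $s>0$. Hence this pair of segments makes a strictly positive contribution. It follows from \eqref{steiner} that $k$ is constant a.e., and the constant is zero because $x_\Om=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}(ii)}]
Let $\beta:=\int_\Om|x'|^2x\,dx\in\R^3$. Formula \eqref{Qa}, with $|x'|^2$ in place of $Q$, gives
\[
I(\Om_a)=I(\Om)+6\,\beta\cdot a+O(|a|^2).
\]
By \eqref{legendre} and Proposition~\ref{p:trace},
\begin{equation}\label{traceL}
\Delta_0\,\E_L(\Om_a)=-\D(\Om)+\frac{36\,\omega^2|\beta|^2}{I(\Om)} .
\end{equation}
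Now $\beta_3=0$ by Lemma~\ref{l:equator}, and $\beta_1=\beta_2=0$ by \eqref{skew}. Stability forces $\D(\Om)\le0$, so $\Om$ is an ellipsoid by Theorem~\ref{t:ineq}.

By \eqref{vir1} the matrix $MS$ is symmetric. So $M$ commutes with $S$, and the axis of rotation is a principal axis. Ellipsoids in equilibrium that rotate about a principal axis are those of Maclaurin and Jacobi.

Finally, a rotation about the $x_3$-axis that preserves $\Om$ fixes the vector $(\beta_1,\beta_2)$. If the rotation is nontrivial, this vector is zero.
\end{proof}

\subsection{Figures in convex potentials}

For a direction $\theta\in\Sph$ define
\[
g_\theta(x):=\frac12\int_\R\operatorname{sgn}(t)\,\chi_\Om(x-t\theta)\,dt,\qquad
w(\theta):=\frac14\int_\R|t|\,\bigl|\Om\cap(\Om+t\theta)\bigr|\,dt .
\]
The function $w$ is continuous and positive. When $\Om$ is convex, $g_\theta(x)$ is the signed distance of $x\in\Om$ from the midpoint of its chord in direction $\theta$. Chords are also used to measure the deviation from an ellipsoid in Mortazavi's work on the Eshelby conjecture \cite{Mo}.

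\begin{lemma}\label{l:chords}
We have
\[
\nabla\Phi=-\int_{\Sph}\theta\,g_\theta\,d\theta,\qquad
W=\int_{\Sph}w(\theta)\,\theta\otimes\theta\,d\theta,\qquad
\int_\Om g_\theta^2\,dx\le w(\theta).
\]
If equality holds in the last relation, then almost every line in direction $\theta$ meets $\Om$ in an interval, possibly empty, up to a set of length zero.
\end{lemma}

\begin{proof}
The first formula is $\nabla\Phi(x)=\int_\Om(y-x)|y-x|^{-3}\,dy$ in polar coordinates about $x$.

Parametrize a line in direction $\theta$ by $s=x\cdot\theta$. Let $\chi$ and $g$ be the restrictions of $\chi_\Om$ and $g_\theta$ to it, and let $\ell:=\int\chi$. Then $g'=\chi$, and $g$ increases from $-\ell/2$ to $\ell/2$. Hence $\int g\chi=0$ and $\int g^2\chi=\ell^3/12$, while
\[
\int s\,g\,\chi\,ds=\frac14\iint|s-t|\,\chi(s)\chi(t)\ \ge\ \frac14\iint|g(s)-g(t)|\,\chi(s)\chi(t)=\frac{\ell^3}{12}.
\]
Equality requires $\chi=1$ a.e.\ between almost any two points of $\{\chi=1\}$, so that this set is essentially an interval. Integrating over all parallel lines gives $\int_\Om x\,g_\theta\,dx=w(\theta)\theta$ and the inequality. The formula for $W$ now follows from \eqref{W}.
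\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}(iii)}]
The matrix $MS=\Pi\,\Id-W$ is symmetric and similar to $M^{1/2}SM^{1/2}$, so it is positive semidefinite. In particular $\Pi>0$. By \eqref{lin}, the field $R:=\nabla p+\Pi M^{-1}x$ is orthogonal in $L^2(\Om)$ to all linear fields. Thus
\[
\int_\Om\nabla p\cdot MS\,\nabla p\,dx=\Pi^2\tr S+\int_\Om R\cdot MSR\,dx\ \ge\ \Pi^2\tr S .
\]
Together with \eqref{dir}, this yields $\int_\Om\nabla p\cdot W\nabla p\,dx\le4\pi\Pi^2$. Using Lemma~\ref{l:chords} and \eqref{dir} again,
\begin{align*}
0&\le\int_{\Sph}\frac1{w(\theta)}\int_\Om\Bigl(g_\theta+\frac{w(\theta)}\Pi\,\theta\cdot\nabla p\Bigr)^2dx\,d\theta\\
&=\int_{\Sph}\frac1{w(\theta)}\int_\Om g_\theta^2\,dx\,d\theta-\frac2\Pi\int_\Om\nabla\Phi\cdot\nabla p\,dx+\frac1{\Pi^2}\int_\Om\nabla p\cdot W\nabla p\,dx\\
&\le4\pi-8\pi+4\pi=0.
\end{align*}

So equality holds throughout. For almost every $\theta$ and almost every line in that direction, $\Om$ meets the line in an interval, with midpoint $s_0$, say. Along the line, the derivative of $u$ is $-\Pi(s-s_0)/w(\theta)$ on the interval and zero elsewhere. Hence the restriction of $u$ has the form
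\begin{equation}\label{parabola}
s\mapsto\Bigl(\alpha-\frac{\Pi}{2w(\theta)}(s-s_0)^2\Bigr)_+,\qquad\alpha\ge0,
\end{equation}
and $\Om=\{u>0\}$ up to a null set. Since $u$ and $w$ are continuous and $u$ has compact support, the form \eqref{parabola} passes to the limit and holds on every line.

Let $x_0$ be a maximum point of $u$. Then $u(x_0)>0$, and the lines through $x_0$ give
\[
u(x_0+s\theta)=\Bigl(u(x_0)-\frac{\Pi s^2}{2w(\theta)}\Bigr)_+ .
\]
Near $x_0$ we have $u=p$, and $p$ is smooth there because its Laplacian is constant. So $\Pi/w(\theta)=-\theta\cdot D^2p(x_0)\theta$ is a positive definite quadratic form in $\theta$. Therefore $\{u>0\}$ is an ellipsoid.
\end{proof}

\section{The Regime of Pear-Shaped Figures}\label{s:pear}

We have not been able to remove condition \eqref{skew} from Theorem~\ref{main}(ii), so Poincar\'e's question for a freely rotating liquid remains open in full generality. The difficulty is the last term in \eqref{traceL}. When $\beta\ne0$, a projective map changes the moment of inertia to first order, and conservation of angular momentum resists this change. Our argument does restrict any exception.

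\begin{proposition}
Suppose that $\Om$ is a stable figure of equilibrium for \eqref{PL}, with $x_\Om=0$, that is not an ellipsoid. Then $\beta=\int_\Om|x'|^2x\,dx$ is a horizontal vector with
\[
0<\D(\Om)\le\frac{36\,L^2|\beta|^2}{I(\Om)^3}.
\]
The figure has at most one vertical plane of symmetry, and it is unstable at the prescribed angular velocity $\omega=L/I(\Om)$.
\end{proposition}

\begin{proof}
The vector $\beta$ is horizontal by Lemma~\ref{l:equator}, and the inequalities follow from Theorem~\ref{t:ineq} and \eqref{traceL}. A vertical plane of symmetry must contain the $x_3$-axis and the nonzero vector $\beta$. The last claim is Theorem~\ref{main}(i).
\end{proof}

We expect that no such figure exists. A formal expansion suggests, however, that projective maps cannot decide the matter. At the start of the pear-shaped series, the figure differs from a Jacobi ellipsoid by a harmonic of degree three. To leading order, our deformations then produce harmonics of degrees two and four, against which that ellipsoid is stable at fixed angular momentum. The instability found by Lyapunov and Jeans comes instead from a fourth-order term in the energy \cite{Je,Lyt}, which a proof of the general statement would have to capture.

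\end{document}
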